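\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}[thm]{Question}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Ramsey numbers of tight trees versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R(T,n)$ denote the Ramsey number of an $r$-uniform tight tree $T$ versus a clique on $n$ vertices, where $r\ge 3$. Nie (2024) conjectured that $R(T,n)=\Theta(n^{r-1})$ whenever the edges of $T$ have no common vertex, and proved this for $r\le 4$. We prove the conjecture for every $r$, together with its converse. We also show that, for large $n$, the coefficient of $n^{r-1}$ is $\sigma(T)-1$ up to a factor depending only on $r$, where $\sigma(T)$ is the cross-cut number of $T$. This answers a second question of Nie in the negative.
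\end{abstract}

\section{Introduction}
An \emph{$r$-graph} $H$ is a family of $r$-element subsets, called edges, of a vertex set $V(H)$. A set of vertices containing no edge is \emph{independent}, and $\alpha(H)$ is the largest size of such a set. For an $r$-graph $T$, the Ramsey number $R(T,n)$ is the least $N$ such that every $T$-free $r$-graph $H$ on $N$ vertices has $\alpha(H)\ge n$. We call $T$ a \emph{tight $r$-tree} if its edges can be ordered so that each edge after the first consists of a new vertex and $r-1$ vertices of some earlier edge. A tight tree is \emph{trivial} if one vertex lies in all of its edges.

Chv\'atal~\cite{chvatal} showed that $R(T,n)=t(n-1)+1$ when $T$ is a graph tree with $t$ edges. For $r\ge3$, a fixed tight $r$-tree with at least two edges satisfies
\begin{equation}\label{known}
\Omega\left(\frac{n^{r-1}}{\log n}\right)\le R(T,n)\le O(n^{r-1}).
\end{equation}
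The lower bound comes from random hypergraphs, and the upper bound from Spencer's deletion argument~\cite{spencer}; see~\cite{nie}. The lower bound gives the correct order for the tree with two edges~\cite{pr,rs,kmv}.

Cooper and Mubayi~\cite{cm} discovered that the upper bound can also be correct. They used a $3$-graph on a square grid, whose independence number is bounded by the pigeonhole principle, to show that $3$-uniform tight paths with at least four edges have Ramsey number $\Theta(n^2)$. Nie~\cite{nie} observed that this $3$-graph contains no non-trivial tight tree, found an analogous $4$-graph, and made the following conjecture.

\begin{conj}[Nie~\cite{nie}]\label{nieconj}
If $r\ge5$ and $T$ is a non-trivial tight $r$-tree, then $R(T,n)=\Theta(n^{r-1})$.
\end{conj}

\noindent
Nie checked by computer that the natural extensions of his construction fail for $r=5$. To our knowledge, the gap in \eqref{known} has remained open for all $r\ge5$, even for long tight paths; see the recent discussion in~\cite{bhlw}.

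We prove Conjecture~\ref{nieconj} and determine how the constant depends on $T$. A \emph{cross-cut} of $T$ is a set meeting every edge in exactly one vertex. Tight trees are $r$-partite, so they have cross-cuts. Let $\sigma(T)$ be the smallest size of one, and note that $\sigma(T)=1$ exactly when $T$ is trivial. We show that for each $r\ge3$ there are $c_r,C_r>0$ such that every tight $r$-tree satisfies
\begin{equation}\label{main}
c_r(\sigma(T)-1)\,n^{r-1}\le R(T,n)\le \big(C_r(\sigma(T)-1)+o(1)\big)\,n^{r-1}
\end{equation}
as $n\to\infty$. In particular, $R(T,n)=\Theta(n^{r-1})$ if and only if $T$ is non-trivial. Section~\ref{secconstruction} contains the construction, which extends the one in~\cite{cm}. In Section~\ref{secrelated}, we discuss tight paths and another question from~\cite{nie}, and we prove the upper bound. Throughout, $r\ge3$ is fixed and $k=r-1$.

\section{$r$-uniform construction}\label{secconstruction}
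This section proves the lower bound in \eqref{main}, and with it Conjecture~\ref{nieconj}.

\begin{thm}\label{lower}
For each $r\ge3$ there is $c_r>0$ such that $R(T,n)\ge c_r(\sigma(T)-1)n^{r-1}$ for every tight $r$-tree $T$ and every $n\ge r$.
\end{thm}

Given a function $f:\binom{V}{k}\to V$, define the $r$-graph
\[
H(f)=\Big\{e\in\tbinom{V}{r}: \text{there is } c\in e \text{ such that } f(X)=c \text{ for all } X\in\tbinom{e}{k}\Big\}.
\]
We call $c$ the \emph{center} of $e$. Two edges that share $k$ vertices have the same center, so every tight tree in $H(f)$ is trivial. This is the property that Nie used for $r\le4$. Our task is to choose $f$ so that $\alpha(H(f))=O(|V|^{1/k})$.

For $k=2$, take $V=[w]\times[w]$ and let $f$ be the coordinatewise minimum. Among any $2w+1$ points, some point $c$ is last neither in its row nor in its column. Together with a later point from each, it forms an edge with center $c$. Hence $\alpha(H(f))\le 2w$. These edges are those of the Cooper--Mubayi hypergraph.

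The same pigeonhole argument in $[w]^k$ finds a point $c$ and $k$ other points, the $i$th of which shares its $i$th coordinate with $c$. Conlon, Fox, and Sudakov~\cite{cfs} used this in their work on set mappings, where the case $k=2$ goes back to F\"uredi~\cite{furedi}. The difficulty is that the $k$ points do not reveal which of them carries which coordinate, so they leave up to $k!$ candidates for $c$. We overcome this by giving each point a large constant number of coordinates, any $k$ of which determine it. This provides so many choices for the $k$ points that a fixed rule for guessing the coordinates is right for one of them.

We begin with the guessing rule. Let $k\ge3$, let $p$ be a prime, and let $\mathcal Z$ be the family of nonempty subsets of $\Fp$ of size at most $k-1$. A \emph{table} is a function $h$ that assigns to each $(Z_1,\dots,Z_{k-1})\in\mathcal Z^{k-1}$ a pair $(\epsilon,\tau)$ with
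\[
\epsilon\in\{+,-\}\qquad\text{and}\qquad \tau\in\{*\}\cup(Z_1\times\dots\times Z_{k-1}).
\]
A \emph{profile} consists of a linear order $\prec$ on $\Fp$ and, for each $a\in\Fp$, a sign $\epsilon_a$ and a set $Z_a\in\mathcal Z$ with $a\in Z_a$.

\begin{lemma}\label{table}
Fix $k\ge3$. For every sufficiently large prime $p$ there is a table $h$ with the following property. Every profile admits $a_0\prec a_1\prec\dots\prec a_{k-1}$ with $a_0+\dots+a_{k-1}=0$ such that
\begin{equation}\label{guess}
h(W_0)=\big(\epsilon_{a_1},(a_1,\dots,a_{k-1})\big)\qquad\text{and}\qquad h(W_j)=(\epsilon_{a_0},*)\quad(1\le j\le k-1),
\end{equation}
where $W_j$ is the sequence $(Z_{a_0},\dots,Z_{a_{k-1}})$ with the term $Z_{a_j}$ omitted.
\end{lemma}

\begin{proof}
Choose the values of $h$ independently and uniformly. Each has at most $2k^k$ possibilities. Fix a profile, and call a $k$-subset of $\Fp$ \emph{good} if its sum is zero and its elements $a$ have distinct sets $Z_a$.

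There are $p^{k-1}$ ordered $k$-tuples with sum zero. For fixed $i\ne j$, at most $kp^{k-2}$ of them have $Z_{a_i}=Z_{a_j}$. Indeed, $a_j$ must lie in $Z_{a_i}$, and one of the other $k-2\ge1$ entries is determined by the rest. Hence there are at least $(p^{k-1}-k^3p^{k-2})/k!$ good sets.

A good set, listed in the order $\prec$, gives $k$ distinct sequences $W_0,\dots,W_{k-1}$. It therefore satisfies \eqref{guess} with probability at least $(2k^k)^{-k}$. A given sequence arises from at most $(k-1)^{k-1}$ good sets, since such a set is determined by choosing one element from each term. So we can greedily select $\Omega_k(p^{k-1})$ good sets, no two of which have a sequence in common. For these sets the events \eqref{guess} are independent, and all of them fail with probability $\exp(-\Omega_k(p^{k-1}))$.

The number of profiles is at most $p!\,(2p^k)^p=\exp(O_k(p\log p))$. As $k\ge3$, the union bound completes the proof.
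\end{proof}

Fix such $p$ and $h$. Let $\Sigma$ be the set of polynomials over $\Fp$ of degree less than $k$, with an arbitrary linear order. For $d\ge1$, our vertex set is the set of words $V=\Sigma^d$. For $x\in V$ and $a\in\Fp$, let $x(a)\in\Fp^d$ be obtained by evaluating every letter of $x$ at $a$. By interpolation, exactly one word takes prescribed values at $k$ distinct elements of $\Fp$.

For distinct $x,y\in V$, let $\delta(x,y)$ be the first position where they differ. Let $Z(x,y)$ be the set of elements of $\Fp$ at which their two letters in this position take the same value. Thus $|Z(x,y)|\le k-1$, and $x(a)=y(a)$ implies $a\in Z(x,y)$. Put $\sgn(x,y)=+$ if $x$ precedes $y$ lexicographically, and $\sgn(x,y)=-$ otherwise. If $\delta(x,x')>\delta(x,y)$, then
\begin{equation}\label{swap}
\delta(x',y)=\delta(x,y),\qquad Z(x',y)=Z(x,y),\qquad \sgn(x',y)=\sgn(x,y).
\end{equation}

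Call a listing $x_0,\dots,x_{k-1}$ of a $k$-set $X\subset V$ \emph{nested} if
\[
\delta(x_0,x_1)>\delta(x_0,x_2)>\dots>\delta(x_0,x_{k-1}).
\]
In this case \eqref{swap} shows that $\{x_0,x_1\}$ is the unique pair in $X$ maximizing $\delta$. Consequently $X$ has exactly two nested listings. They differ by exchanging $x_0$ and $x_1$, and they give the same sequence
\[
W(X)=\big(Z(x_0,x_1),\dots,Z(x_0,x_{k-1})\big).
\]

We now define $f$. Suppose that $X$ has a nested listing and that $W(X)\in\mathcal Z^{k-1}$. Write $h(W(X))=(\epsilon,\tau)$, and take the nested listing with $\sgn(x_0,x_1)=\epsilon$.
\begin{itemize}
\item If $\tau=*$, let $f(X)=x_0$.
\item If $\tau=(a_1,\dots,a_{k-1})$, put $a_0=-(a_1+\dots+a_{k-1})$. Provided that $a_0,\dots,a_{k-1}$ are distinct, let $f(X)$ be the word $y$ with $y(a_i)=x_i(a_i)$ for $0\le i\le k-1$.
\end{itemize}
In all remaining cases $f(X)$ is arbitrary.

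\begin{lemma}\label{alpha}
The $r$-graph $H(f)$ has $p^{dk}$ vertices and $\alpha(H(f))\le p^{kp}\cdot p^d$.
\end{lemma}

\begin{proof}
For $B\subset V$ and $x\in B$, let $\nu_B(x)$ be the number of distinct values of $\delta(x,y)$ with $y\in B\setminus\{x\}$. We use the argument behind Kraft's inequality. Generate a random word of $B$ from left to right, always choosing uniformly among the letters that keep the current word a prefix of a member of $B$. On the way to $x$ there is more than one option at exactly $\nu_B(x)$ positions, so $x$ is generated with probability at least $|\Sigma|^{-\nu_B(x)}$. Hence at most $|\Sigma|^{p-1}=p^{k(p-1)}$ words $x\in B$ have $\nu_B(x)<p$.

Let $S\subset V$ with $|S|>p^{kp}p^d$. Apply this bound to each of the $p^{d+1}$ sets $B=\{x\in S:x(a)=z\}$, where $a\in\Fp$ and $z\in\Fp^d$. We obtain $c\in S$ such that $\nu_B(c)\ge p$ for each of these sets that contains $c$. We may therefore choose, one at a time, words $u_a\in S\setminus\{c\}$ for $a\in\Fp$ such that $u_a(a)=c(a)$ and the $p$ numbers $\delta(c,u_a)$ are distinct. Define a profile by
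\[
Z_a=Z(c,u_a),\qquad \epsilon_a=\sgn(c,u_a),\qquad a\prec b\iff\delta(c,u_a)>\delta(c,u_b).
\]
Let $a_0,\dots,a_{k-1}$ be given by Lemma~\ref{table}, and put $e=\{c,u_{a_0},\dots,u_{a_{k-1}}\}$. We check that $f(X)=c$ for each $k$-subset $X$ of $e$.

If $X=e\setminus\{u_{a_j}\}$ with $j\ge1$, list $c$ first and then the remaining $u_{a_i}$ in increasing order of $i$. This listing is nested, its first two terms have sign $\epsilon_{a_0}$, and $W(X)=W_j$. So $f(X)=c$ by \eqref{guess}.

Otherwise $X=\{x_0,u_{a_1},\dots,u_{a_{k-1}}\}$, where $x_0$ is $c$ or $u_{a_0}$. In both cases, by \eqref{swap}, this listing is nested, its first two terms have sign $\epsilon_{a_1}$, and $W(X)=W_0$. By \eqref{guess}, the word $f(X)$ agrees with $x_0$ at $a_0$ and with $u_{a_i}$ at $a_i$ for $i\ge1$. The word $c$ does the same, so $f(X)=c$.

Thus $e$ is an edge of $H(f)$ inside $S$.
\end{proof}

The factor $\sigma(T)-1$ comes from a blow-up, much as in~\cite{kmv}.

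\begin{proof}[Proof of Theorem~\ref{lower}]
There are $p$ and $A$, depending only on $r$, such that for every $d\ge1$ some $H(f)$ has $p^{dk}$ vertices and independence number at most $Ap^d$. This is Lemma~\ref{alpha} for $k\ge3$, and the square grid with $p=A=2$ for $k=2$.

We may assume that $\sigma=\sigma(T)\ge2$. Replace each vertex of $H(f)$ by a class of $\sigma-1$ vertices. Take as edges all $r$-sets inside a class, and all transversals of $r$ classes that form an edge of $H(f)$. An independent set meets at most $Ap^d$ classes, each in at most $k$ vertices.

Suppose that this $r$-graph contains $T$. Edges of the two kinds share at most one vertex, and $T$ does not fit inside a class. Hence all edges of the copy are transversals. The corresponding edges of $H(f)$ all have the same center, whose class meets each edge of the copy exactly once. This gives a cross-cut of size at most $\sigma-1$, a contradiction.

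If $n>kAp$, take the largest $d$ with $kAp^d<n$. Then
\[
R(T,n)>(\sigma-1)p^{dk}\ge(\sigma-1)\Big(\frac{n}{kAp}\Big)^{k}.
\]
If $r\le n\le kAp$, the complete $r$-graph on $|V(T)|-1$ vertices shows that $R(T,n)\ge|V(T)|>\sigma-1$. So $c_r=(kAp)^{-k}$ works in both cases.
\end{proof}

\section{Related problems}\label{secrelated}
\subsection{Ramsey numbers of tight paths}
Let $P_t$ be the $r$-uniform tight path with edges $\{i,\dots,i+r-1\}$ for $i\in[t]$. It has $\lceil t/r\rceil$ pairwise disjoint edges, so $\sigma(P_t)-1\ge t/(2r)$ when $t>r$. Nie~\cite{nie} showed that $R(T,n)=O_r(tn^{r-1})$ for every tight $r$-tree with $t$ edges. Theorem~\ref{lower} therefore gives the order of magnitude in both parameters.

\begin{thm}
For all $r\ge3$, $t>r$, and $n\ge r$, we have $R(P_t,n)=\Theta_r(tn^{r-1})$.
\end{thm}

\subsection{Dependence on the tree}
Motivated by Chv\'atal's formula, Nie asked whether the number of edges always plays this role.

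\begin{problem}[Nie~\cite{nie}]\label{niequestion}
Does every non-trivial tight $r$-tree $T$ with $t$ edges satisfy $R(T,n)=\Omega_r(tn^{r-1})$?
\end{problem}

\noindent
We show that Theorem~\ref{lower} is sharp instead. The relevant parameter is thus the cross-cut number, which also governs the Tur\'an numbers of many hypergraph trees~\cite{fj}.

\begin{thm}\label{upper}
For each $r\ge3$ there is $C_r$ such that every tight $r$-tree $T$ satisfies
\[
\limsup_{n\to\infty}\frac{R(T,n)}{n^{r-1}}\le C_r(\sigma(T)-1).
\]
In particular, $R(T,n)=o(n^{r-1})$ if $T$ is trivial.
\end{thm}

To answer Question~\ref{niequestion}, start with $P_{r+1}$ and add any number of edges $\{1,\dots,r-1,v\}$, each with a new vertex $v$. The result is a non-trivial tight tree with cross-cut $\{1,r+1\}$. Its Ramsey number is at most $(C_r+o(1))n^{r-1}$ however many edges it has, so the answer is negative for every $r\ge3$.

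The proof of Theorem~\ref{upper} separates two kinds of edges. In $H(f)$, one vertex of each edge is determined by the others. We show that in a $T$-free $r$-graph on $N$ vertices, all but $O_r((\sigma(T)-1)N^k)$ edges have \emph{two} vertices that are each determined by the others, up to boundedly many choices. We then construct a random set that contains very few edges of this second kind.

\subsubsection{Rooted hypergraphs}
An $r$-graph $H$ is \emph{rooted} if each edge $e$ is given a subset $\rho(e)\subset e$ of size one or two. Write $H_i=\{e\in H:|\rho(e)|=i\}$. We say that $H$ is \emph{$M$-bounded} if for every $k$-set $X$ there are at most $M$ edges $e\supset X$ with $e\setminus X\subset\rho(e)$. An $M$-bounded $r$-graph on $N$ vertices has at most $MN^k$ edges.

\begin{lemma}\label{roots}
For every tight $r$-tree $T$ there is $M$ such that every $T$-free $r$-graph $H$ on $N$ vertices has an $M$-bounded rooting with $|H_1|\le2^{r+1}(\sigma(T)-1)N^k$.
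\end{lemma}

\begin{proof}
Let $t=|T|$ and $\sigma=\sigma(T)$. A nonempty $r$-graph in which every $k$-subset of an edge lies in at least $t$ edges contains $T$, by greedy embedding. We can thus delete all edges of $H$ by repeatedly choosing a $k$-set $X$ that lies in between $1$ and $t-1$ remaining edges, and deleting these edges. If $e$ is deleted with $X$, let $c(e)$ be the vertex of $e\setminus X$.

For $U\subset V(H)$, let $H_U=\{e\in H:e\cap U=\{c(e)\}\}$. Run a similar deletion procedure on $H_U$, now choosing a $k$-subset $X$ of a remaining edge such that
\begin{itemize}
\item[(i)] $X\cap U=\emptyset$ and $X$ lies in at most $\sigma-1$ remaining edges, or
\item[(ii)] $X\cap U\ne\emptyset$ and $X$ lies in at most $t-1$ remaining edges.
\end{itemize}
This deletes all of $H_U$. Otherwise we could greedily embed $T$ in what remains, sending a minimum cross-cut into $U$ and all other vertices outside $U$. Indeed, a new vertex of the cross-cut has at least $\sigma$ possible images, all in $U$, and at most $\sigma-1$ of them are in use. Any other new vertex has at least $t$ possible images, all outside $U$, and at most $t-1$ of them are in use.

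Fix one run of the procedure for each $U$, and note that a run chooses each $k$-set at most once. Now choose $U$ uniformly at random, so that each edge lies in $H_U$ with probability $2^{-r}$. Put $\rho(e)=\{c(e)\}$ if $e$ is deleted by (i) with probability at least $2^{-r-1}$. Since (i) never deletes more than $(\sigma-1)N^k$ edges, the bound on $|H_1|$ follows.

Every other edge $e$ is deleted by (ii) with probability at least $2^{-r-1}$, always with a $k$-set containing $c(e)$. So for some $c'(e)\in e\setminus\{c(e)\}$, it is deleted with $e\setminus\{c'(e)\}$ by (ii) with probability at least $2^{-r-1}/r$. Put $\rho(e)=\{c(e),c'(e)\}$. A given $k$-set equals $e\setminus\{c(e)\}$ for at most $t$ edges. By taking expectations, it equals $e\setminus\{c'(e)\}$ for at most $2^{r+1}rt$ edges. Thus $M=t+2^{r+1}rt$ works.
\end{proof}

Call a rooted $r$-graph \emph{$g$-clean} if, for every connected subgraph $F$ with at most $g$ edges and every edge $e$,
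\[
|e\cap V(F)|\ge2\quad\Longrightarrow\quad\rho(e)\subset V(F).
\]
The next lemma says that in a clean $r$-graph the edges of $H_2$ cost almost nothing in the deletion argument. It is proved in Section~\ref{secclean}.

\begin{lemma}\label{clean}
For every $\eta>0$ there are an integer $g$ and a real $q>0$ such that every $g$-clean rooted $r$-graph $H$ satisfies
\[
\alpha(H)\ge q|V(H)|-3^rq^r|H_1|-\eta q^r|H_2|.
\]
\end{lemma}

We reach a clean subgraph by random sampling, in the spirit of Duke, Lefmann, and R\"odl~\cite{dlr}. A \emph{$\lambda$-random} subset contains each element independently with probability $\lambda$. We use Harris's inequality~\cite{harris}: for such a subset, two decreasing events are nonnegatively correlated, while a decreasing and an increasing event are nonpositively correlated.

\begin{proof}[Proof of Theorem~\ref{upper}]
Fix any $\beta>2^{r+1}(\sigma(T)-1)$. Let $H$ be a $T$-free $r$-graph on $N$ vertices, with $N$ large, rooted as in Lemma~\ref{roots}. Take $g$ and $q$ from Lemma~\ref{clean} with $\eta=\beta/M$. Put
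\[
\theta=(4^{r+1}\beta)^{-1/k}\qquad\text{and}\qquad\lambda=\frac{\theta}{q}N^{1/k-1},
\]
and let $W$ be a $\lambda$-random subset of $V(H)$. We have $\EE|H[W]|\le MN^k\lambda^r=M(\theta/q)^k\lambda N$. So for some $\Delta$ independent of $N$, the expected number of vertices of degree greater than $\Delta$ in $H[W]$ is at most $\lambda N/8$.

Call a connected subgraph $F$ of $H$ with at most $g$ edges \emph{light} if $V(F)\subset W$ and all its vertices have degree at most $\Delta$ in $H[W]$. There are always $O(|W|)$ light subgraphs. Call $(F,e)$ \emph{bad} if $F$ is light, $e\in H[W]$, $|e\cap V(F)|\ge2$, and $\rho(e)\not\subset V(F)$.

Fix $F$ and $2\le j\le k$. Since $H$ is $M$-bounded, there are $O(N^{k-j})$ edges $e$ with $|e\cap V(F)|=j$ and $\rho(e)\not\subset V(F)$. Conditioned on $V(F)\subset W$, being light is a decreasing event, so each of these edges satisfies
\[
\PP(F\text{ is light and }e\subset W)\le\lambda^{r-j}\,\PP(F\text{ is light}).
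\]
As $N^{k-j}\lambda^{r-j}=O(N^{(1-j)/k})=o(1)$, the expected number of bad pairs is $o(\lambda N)$.

Remove from $W$ the vertices of degree greater than $\Delta$, and one vertex of $e$ for each bad pair $(F,e)$. The remaining vertices induce a $g$-clean $r$-graph, and their expected number is at least $3\lambda N/4$. Applying Lemma~\ref{clean} and taking expectations,
\[
\alpha(H)\ge\frac34q\lambda N-(3^r+1)\beta N^k(q\lambda)^r
=\theta N^{1/k}\Big(\frac34-\frac{3^r+1}{4^{r+1}}\Big)\ge\frac{\theta}{2}N^{1/k}.
\]
Hence $\limsup R(T,n)/n^k\le(2/\theta)^k=2^{3r+1}\beta$. Letting $\beta$ decrease to $2^{r+1}(\sigma(T)-1)$ proves the theorem with $C_r=2^{4r+2}$.
\end{proof}

\subsubsection{Independent sets in clean hypergraphs}\label{secclean}
It remains to prove Lemma~\ref{clean}. Fix an integer $m\ge(4+r^23^r)/\eta$ and put
\[
g=4m+4,\qquad K_{m+1}=1,\qquad K_j=\exp(mK_{j+1}^r)\quad(j\in[m]),\qquad q=\frac1{2rK_1}.
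\]
Let $H$ be a $g$-clean rooted $r$-graph.

If two edges $e,e'$ share at least two vertices, then cleanness gives $\rho(e)\subset e'$. It follows that sharing at least two vertices is an equivalence relation on $H_2$. Call its classes \emph{books}. Choose one edge in each book, and call its root the \emph{spine} of the book. For a spine $s$, write $B_s$ for its book and $e_s$ for the chosen edge.

If $e'\in H$ shares at least two vertices with some $e\in B_s$, then $\rho(e)\subset e'\cap e_s$, and hence $s\subset e'$. Therefore
\begin{equation}\label{book}
B_s=\{e\in H_2:s\subset e\},
\end{equation}
and an edge not containing $s$ meets each edge of $B_s$ in at most one vertex. The \emph{pages} of $s$ are the sets $e\setminus s$ with $e\in B_s$. They have size $r-2\ge1$, and we write $V_s$ for their union.

A \emph{walk} of length $l$ is a sequence $v_0,e_1,v_1,\dots,e_l,v_l$ with $v_{i-1},v_i\in e_i\in H$.

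\begin{lemma}\label{bridge}
For every spine $s$, each walk of length at most $g$ from $V_s$ to $s$ uses an edge containing $s$.
\end{lemma}

\begin{proof}
Suppose not. For a suitable $e\in B_s$, take a shortest walk $v_0,e_1,\dots,e_l,v_l$ from $e\setminus s$ to $s$ with no edge containing $s$, where $l\le g$. Each $e_i$ meets $e$ in at most one vertex, and by minimality only $e_1$ and $e_l$ meet $e$. So $Y=e_1\cup\dots\cup e_l$ satisfies $Y\cap e=\{v_0,v_l\}$. Cleanness gives $\rho(e)=\{v_0,v_l\}$. This pair lies in $e_s$, so cleanness also gives $s\subset Y$. But then $s\subset Y\cap e=\{v_0,v_l\}$, although $v_0\notin s$.
\end{proof}

We now build a random set $I$ in $m$ rounds. Each acceptance probability is divided by the probability of not being blocked. This device goes back to Johansson~\cite{johansson}, and was used to sample independent sets in~\cite{ms,bdm}. Here a vertex that completes a spine must also guard against all candidates of later rounds, which is why the numbers $K_j$ decrease so quickly.

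Independently give each vertex $v$ a label $\ell(v)$, equal to $j\in[m]$ with probability $K_jq/m$ and to $0$ otherwise. Also give it an independent uniform number $\xi_v\in[0,1)$. Round $j$ decides which vertices of label $j$ are accepted into $I$; vertices of label $0$ are never accepted. Let $I_{<j}$ be the set accepted before round $j$, and put
\[
Q_j=I_{<j}\cup\{v:\ell(v)>j\}.
\]
For a spine $s$, let $E_{s,j}$ be the event that $Q_j$ contains no page of $s$, and let $b_{s,j}=\PP(E_{s,j})$. For $v$ of label $j$, let $S_v$ be the set of spines $\{v,x\}$ with $x\in I_{<j}$. Call $v$ \emph{overloaded} if $\prod_{s\in S_v}b_{s,j}<1/K_j$. We accept $v$ if $\xi_v<a_v$, where $a_v=1/K_j$ if $v$ is overloaded, and otherwise
\begin{equation}\label{accept}
a_v=\frac1{K_j}\prod_{s\in S_v}\frac{\mathbf 1[E_{s,j}]}{b_{s,j}}\le1.
\end{equation}

The analysis uses a variant of this process. Given a subgraph $F$ of $H$, call a spine \emph{muted} if it lies in an edge of $F$. The \emph{$F$-process} omits the factors of muted spines from \eqref{accept}. It uses the same numbers $b_{s,j}$ and the same definition of an overloaded vertex. We write $\PP_F$ and $\EE_F$ when referring to it. If $F$ is a single vertex, it is the original process.

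\begin{lemma}\label{product}
Suppose that any two vertices of $F$ are joined by a walk in $F$ of length at most three. In the $F$-process, given the labels on $V(F)$, the vertices of $F$ are accepted independently, and a vertex of label $j\in[m]$ is accepted with probability $1/K_j$. Moreover, for each spine $s$, the $B_s$-process and the original process accept the same vertices of $V_s$.
\end{lemma}

\begin{proof}
A \emph{step} is a move from a vertex of a spine to any vertex of an edge in its book, using that edge. Let $\Omega_s$ be the set of vertices reachable from $V_s$ in at most $m$ steps. The decision at $v$ uses only $\ell(v)$, $\xi_v$, and the labels and earlier decisions of vertices one step from $v$. By induction on the rounds, the decisions on $V_s$ and the events $E_{s,j}$ depend only on the variables $\ell(u),\xi_u$ with $u\in\Omega_s$. They are unaffected by muting spines that are disjoint from $\Omega_s$.

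By \eqref{book}, a step from a vertex outside $s$ uses an edge not containing $s$. Stopping a walk at its first arrival in $s$, we deduce the following from Lemma~\ref{bridge}.
\begin{quote}
$(*)$ One cannot get from $V_s$ to $s$ in at most $g$ moves, if each move is a step or lies within an edge not containing $s$.
\end{quote}
In particular $\Omega_s\cap s=\emptyset$. The $B_s$-process mutes only $s$, so the last assertion of the lemma follows.

Let $G$ be the graph whose edges are the spines. A move along an edge of $G$, in either direction, is a step. Let $U$ be the set of vertices within distance $m$ of $V(F)$ in $G$. We claim that the sets $\Omega_s$, for unmuted spines $s\subset U$, are disjoint from $U$ and from each other.

Fix such an $s$. No edge of $F$ contains $s$. Hence from any vertex of $U$ we can reach $s$, by way of $F$, in at most $2m+3$ moves allowed in $(*)$. It follows that $\Omega_s\cap U=\emptyset$. Next suppose that $w\in\Omega_s\cap\Omega_{s'}$ for another unmuted spine $s'\subset U$. The steps leading from $V_{s'}$ to $w$ start outside $U$, so their edges do not contain $s$. Go from $V_s$ to $w$, retrace those steps to $V_{s'}$, move to $s'$ within an edge of $B_{s'}$, and continue to $s$. This takes at most $m+m+1+(2m+3)=g$ moves, contradicting $(*)$. The claim follows. Since muted spines lie in $U$, it also gives $\PP_F(E_{s,j})=b_{s,j}$ for unmuted $s\subset U$.

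Now condition on the labels on $U$. List, in nondecreasing order of label, the vertices $v\in U$ with $\ell(v)\ge1$ whose distance from $V(F)$ in $G$ is at most $m-\ell(v)$. The list contains every vertex of $F$ with a positive label. If $v$ is listed, then its neighbors in $G$ lie in $U$, and those with a smaller positive label are listed before it.

Assign to each listed $v$ the variable $\xi_v$, together with all variables on $\Omega_s$ for the unmuted spines $s=\{v,x\}$ with $1\le\ell(x)<\ell(v)$. By the claim, these collections of variables are disjoint and are unaffected by the conditioning. The decision at $v$ is a function of its own collection and of the earlier decisions in the list. Those earlier decisions determine $S_v$, and hence whether $v$ is overloaded. Given them, and writing $j=\ell(v)$, the events $E_{s,j}$ for unmuted $s\in S_v$ are independent and have probabilities $b_{s,j}$. So $v$ is accepted with conditional probability exactly $1/K_j$, whether or not it is overloaded.
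\end{proof}

For $F$ as in Lemma~\ref{product}, a vertex of $F$ is accepted in round $j$ of the $F$-process with probability $q/m$. Also, $Q_j\cap V(F)$ is a $\tau_j$-random subset of $V(F)$, where
\[
\tau_j=\frac qm\Big(j-1+\sum_{i=j+1}^mK_i\Big)\le K_{j+1}q\le\frac1{2r}.
\]
Taking $F$ to be a single vertex shows that $\EE|I|=q|V(H)|$ in the original process. Taking $F=B_s$ shows that $b_{s,j}$ is the probability that a $\tau_j$-random set contains no page of $s$. By Harris's inequality,
\begin{equation}\label{bbound}
b_{s,j}\ge(1-\tau_j^{r-2})^{|B_s|}\ge\exp\big(-2|B_s|(K_{j+1}q)^{r-2}\big).
\end{equation}

\begin{lemma}\label{edge}
Let $e\in H$ and $\varphi:e\to[m]$. Let $\mathcal A$ be the event that $e\subset I$ and $\ell$ agrees with $\varphi$ on $e$. Then $\PP(\mathcal A)\le3^r(q/m)^r$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of spines contained in $e$. We first check that $|\mathcal S|\le r$ and that the sets $V_s\setminus e$, for $s\in\mathcal S$, are pairwise disjoint. If $e\in H_2$, then $|\mathcal S|=1$ by \eqref{book}. If $\rho(e)=\{c\}$, then by cleanness $c$ lies in every edge of every $B_s$ with $s\in\mathcal S$. Edges of different books share at most one vertex, so the sets $(s\cup V_s)\setminus\{c\}$ are pairwise disjoint. Each of them meets $e$, and both assertions follow.

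Let $F$ consist of $e$ and the books $B_s$ with $s\in\mathcal S$. Lemma~\ref{product} applies to $F$, and the muted spines are exactly those in $\mathcal S$. For $s\in\mathcal S$, let $j(s)$ be the largest value of $\varphi$ on $s$, and put
\[
Y_s=1+\frac{\mathbf 1[E_{s,j(s)}]}{b_{s,j(s)}}.
\]
In either process, given all labels, the probability that $I$ equals a set $J$ is $\prod_{v\in J}a_v\prod_{v\notin J}(1-a_v)$. Here each $a_v$ is computed from the labels and $J$, with $a_v=0$ if $\ell(v)=0$. For an outcome in $\mathcal A$, muting changes only the factors $a_v$ with $v\in e$. It removes at most one term for each $s\in\mathcal S$, and that term is at most $Y_s$. Hence
\[
\PP(\mathcal A)\le\PP_F(\mathcal A)\,\EE_F\Big[\prod_{s\in\mathcal S}Y_s\;\Big|\;\mathcal A\Big]
=\Big(\frac qm\Big)^r\prod_{s\in\mathcal S}\EE_F[Y_s\mid\mathcal A].
\]
The equality uses Lemma~\ref{product} and the disjointness of the sets $V_s\setminus e$.

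Fix $s\in\mathcal S$ and write $j=j(s)$. Let $E'$ be the event that $Q_j\setminus e$ contains no page of $s$. It contains $E_{s,j}$, and in the $F$-process it is independent of the labels and decisions on $e$. Since $Q_j\cap V(F)$ is $\tau_j$-random,
\[
b_{s,j}=\PP_F(E_{s,j})\ge(1-\tau_j)^r\,\PP_F(E')\ge\tfrac12\PP_F(E')\ge\tfrac12\PP_F(E_{s,j}\mid\mathcal A).
\]
Thus $\EE_F[Y_s\mid\mathcal A]\le3$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{clean}]
We first count overloaded vertices. Let $s=\{v,x\}$ be a spine. If $\ell(v)=j$, then $s$ plays no role before round $j$. We may therefore compute in the $B_s$-process to obtain
\[
\PP(\ell(v)=j\text{ and }x\in I_{<j})=\frac{K_jq}{m}\cdot\frac{(j-1)q}{m}\le\frac{K_jq^2}{m}.
\]
An overloaded vertex $v$ of label $j$ has $\sum_{s\in S_v}\log(1/b_{s,j})>\log K_j=mK_{j+1}^r$. By Markov's inequality and \eqref{bbound}, the expected number of these vertices is at most
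\[
\frac1{mK_{j+1}^r}\sum_s2\cdot\frac{K_jq^2}{m}\cdot2|B_s|(K_{j+1}q)^{r-2}\le\frac{4K_jq^r|H_2|}{m^2}.
\]
Each is accepted with probability $1/K_j$. Summing over $j$, the expected number of overloaded vertices in $I$ is at most $4q^r|H_2|/m$. Let $I'$ be obtained from $I$ by removing them.

Suppose that an edge $e\in B_s$ lies in $I'$ and that its labels are distinct. Let $v$ be the vertex of $s$ with the larger label, say $j$. Then $s\in S_v$ and $e\setminus s\subset Q_j$, so $a_v=0$ by \eqref{accept}. This is a contradiction. Hence every edge of $H_2$ inside $I'$ has a repeated label.

At most $r^2m^{r-1}$ maps from an edge to $[m]$ repeat a value. So by Lemma~\ref{edge}, the expected number of edges inside $I'$ is at most $3^rq^r|H_1|+r^23^rq^r|H_2|/m$. Deleting one vertex from each of them leaves an independent set of expected size at least
\[
q|V(H)|-3^rq^r|H_1|-\frac{4+r^23^r}{m}\,q^r|H_2|.
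\]
The choice of $m$ completes the proof.
\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item
We have not determined the order of magnitude of $R(T,n)$ for all trivial trees. The numbers $K_j$ form a tower, so the saving over $n^{r-1}$ in our proof is very small. It would be interesting to decide whether $R(T,n)=\Theta(n^{r-1}/\log n)$ for every trivial tight $r$-tree with at least two edges.

\item
The constants $c_r$ and $C_r$ in \eqref{main} are far apart, mainly because of the factor $p^{kp}$ in Lemma~\ref{alpha}. We do not know whether $R(T,n)/n^{r-1}$ converges for every non-trivial $T$, or whether such a limit would depend only on $r$ and $\sigma(T)$.

\item
The upper bound in \eqref{main} is false for graphs, since a star with $t$ edges is trivial and has Ramsey number $t(n-1)+1$. Our proof needs $r\ge3$ to ensure that pages are nonempty.
\end{itemize}

\end{document}
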